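\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[2][]{\lVert #2\rVert_{#1}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Not}[Thm]{Notation}
\numberwithin{equation}{section}

\title{The Theorem of Iterates beyond Operators of principal type}
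\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the formally self-adjoint differential operators $P$ for which the Theorem of Iterates holds in a Braun-Meise-Taylor class with $\omega(t^2)=O(\omega(t))$: they are the subelliptic operators such that $P-z$ is hypoelliptic in that class for all $z\in\C$. A related characterization is given for an arbitrary operator together with its adjoint. We also prove a criterion in terms of $L^2$-estimates. It extends the theorem of F\"urd\"os and Schindl on analytic hypoelliptic operators of principal type to all systems which lose less than one derivative, to H\"ormander operators and to maximally hypoelliptic operators, with coefficients of optimal regularity. Subellipticity alone does not suffice, even for hypoelliptic operators with polynomial coefficients.
\end{abstract}

\maketitle

\section{Introduction}

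The Problem of Iterates asks whether the regularity of a distribution $u$ can be read off from the growth of $P^ku$, where $P$ is a differential operator; its history is surveyed in \cite{BCR}. For elliptic operators the answer is positive in great generality. F\"urd\"os and Schindl \cite{FS} discovered that in certain large classes it is also positive for some non-elliptic operators, namely the hypoelliptic operators of principal type with analytic coefficients.

The purpose of this paper is to identify the properties of an operator which are responsible for this phenomenon. It turns out that neither principal type nor analyticity is relevant. What matters is a gain of derivatives, however small, and the hypoellipticity of the operators $P-z$.

To state the results we fix some terminology. A \emph{weight function} \cite{BMT} is a continuous increasing function $\omega:[0,\infty)\to[0,\infty)$, normalized to vanish on $[0,1]$, such that $\omega(2t)=O(\omega(t))$ and $\log t=o(\omega(t))$ as $t\to\infty$, and $\varphi_\omega=\omega\circ\exp$ is convex. With $\varphi_\omega^\ast$ the Young conjugate, we put
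\[
W^h_k=e^{\frac1h\varphi_\omega^\ast(hk)}=\sup_{t\ge1}t^ke^{-\omega(t)/h},\qquad
\norm[V,\omega,h]{f}=\sup_{x\in V,\ \beta\in\N_0^n}\frac{|D^\beta f(x)|}{W^h_{|\beta|}}.
\]
Let $U\subseteq\R^n$ be open. A smooth function $f$ belongs to the Roumieu class $\E^{\{\omega\}}(U)$, resp.\ the Beurling class $\E^{(\omega)}(U)$, if for each $V\Subset U$ we have $\norm[V,\omega,h]{f}<\infty$ for some, resp.\ every, $h>0$. The symbol $[\omega]$ stands for either $\{\omega\}$ or $(\omega)$. The condition on the weight in \cite{FS} is
\begin{equation}\tag{$\Xi$}\label{Xi}
\exists\,H>0:\quad\omega(t^2)=O(\omega(Ht)),\qquad t\to\infty.
\end{equation}
It holds for instance for $(\max\{0,\log t\})^s$, $s>1$.

Let $\sP=\{P_1,\dots,P_\ell\}$ be a system of differential operators on $U$ of orders $d_\nu\ge1$. For a word $\alpha\in\{1,\dots,\ell\}^k$ we write $P^\alpha=P_{\alpha_1}\cdots P_{\alpha_k}$, $d_\alpha=d_{\alpha_1}+\dots+d_{\alpha_k}$ and $|\alpha|=k$. Let $\norm[\sigma]{\cdot}$ be the norm of $H^\sigma=H^\sigma(\R^n)$. The space $\E^{[\omega]}_\sigma(U;\sP)$ consists of those $u\in\D'(U)$ such that for each $\phi\in\D(U)$
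\begin{equation}\label{vec}
\sup_\alpha\,\norm[\sigma]{\phi P^\alpha u}/W^h_{d_\alpha}<\infty
\end{equation}
for some, resp.\ every, $h>0$. As in \cite[Definition 3.1]{FS}, the \emph{$[\omega]$-vectors} of $\sP$ are the elements of $\E^{[\omega]}(U;\sP)=\bigcup_\sigma\E^{[\omega]}_\sigma(U;\sP)$. We say that the \emph{Theorem of Iterates holds for $\sP$ in $\E^{[\omega]}$} if
\[
\E^{[\omega]}(V;\sP)=\E^{[\omega]}_0(V;\sP)=\E^{[\omega]}(V)\qquad\text{for all open }V\subseteq U.
\]

An operator $P$ is \emph{$[\omega]$-hypoelliptic} if, for all open $V\subseteq U$, every $u\in\D'(V)$ with $Pu\in\E^{[\omega]}(V)$ lies in $\E^{[\omega]}(V)$. The system $\sP$ is \emph{subelliptic} if each point has a neighborhood $V$ such that, for some $\eps,C>0$,
\begin{equation}\label{sub}
\norm[\eps]{\phi}\le C\cN(\phi),\quad\phi\in\D(V),\qquad\text{where }\ \cN(\phi)=\norm[0]{\phi}+\sum_\nu\norm[0]{P_\nu\phi}.
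\end{equation}
We say that $P$ has \emph{subelliptic iterates} if each point has a neighborhood $V$ such that for every $s$ there are $N,C$ with
\begin{equation}\label{subit}
\norm[s]{\phi}\le C\sum_{j=0}^N\norm[0]{P^j\phi},\qquad\phi\in\D(V).
\end{equation}
This is the case if $P$ gains a fixed $\eps>0$ at every Sobolev level, as in \cite[Remark 3.3]{FS}. The formal adjoint of $P$ is denoted by $P^\ast$. The main result is the following characterization.

\begin{Thm}\label{Main}
Let $\omega$ be a weight function satisfying \eqref{Xi} and let $P$ have coefficients in $\E^{[\omega]}(U)$. Consider the condition
\begin{equation}\tag{H}\label{H}
P-z\ \text{ is $[\omega]$-hypoelliptic for every }z\in\C.
\end{equation}
\begin{enumerate}
\item If $P=P^\ast$, then the Theorem of Iterates holds for $P$ in $\E^{[\omega]}$ if and only if $P$ is subelliptic and satisfies \eqref{H}.
\item If $P^\ast$ has subelliptic iterates, then the Theorem of Iterates holds for $P$ in $\E^{[\omega]}$ if and only if $P$ satisfies \eqref{H}. It then holds in $\E^{[\rho]}$ for every weight function $\rho=O(\omega)$ satisfying \eqref{Xi}.
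\item For arbitrary $P$, the Theorem of Iterates holds for both $P$ and $P^\ast$ in all these classes $\E^{[\rho]}$ if and only if both operators have subelliptic iterates and satisfy \eqref{H}.
\end{enumerate}
\end{Thm}

The hypothesis on the coefficients is itself necessary, see Remark \ref{Coeff}. The second result is a criterion which can be checked by elementary $L^2$-estimates. It involves no assumption on adjoints and applies to systems.

\begin{Thm}\label{Comm}
Let $\omega$ satisfy \eqref{Xi} and let $\sP$ be a subelliptic system with coefficients in $\E^{[\omega]}(U)$. Suppose that each point has a neighborhood $V$ such that, for some $\eps\in(0,1)$ and $C>0$ and all $\nu,j$,
\begin{equation}\label{comm}
\norm[0]{[P_\nu,x_j]\phi}+\norm[-1]{[P_\nu,D_j]\phi}\le C\,\cN(\phi)^{1-\eps}\norm[0]{\phi}^{\eps},\qquad\phi\in\D(V).
\end{equation}
Then the Theorem of Iterates holds for $\sP$ in $\E^{[\omega]}$.
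\end{Thm}

\begin{Cor}\label{List}
If $\omega$ satisfies \eqref{Xi}, then the Theorem of Iterates holds in $\E^{[\omega]}$ for the following operators with coefficients in $\E^{[\omega]}(U)$. All estimates are assumed locally, for test functions.
\begin{enumerate}
\item Systems of order $\le d$ with $\norm[d-1+\eps]{\phi}\le C\cN(\phi)$ for some $\eps>0$.
\item Subelliptic operators $\sum\partial_ja_{jk}\partial_k+X_0+c$, where $(a_{jk})$ is real, symmetric and positive semidefinite and $X_0$ is a real vector field. This includes H\"ormander's operators $\sum X_j^2+X_0+c$ under the bracket condition.
\item Maximally hypoelliptic systems, i.e.\ $P_\nu=\sum_{|I|\le d}a_{\nu I}X^I$, where the $X^I$ are products of real vector fields $X_1,\dots,X_r$ which satisfy the bracket condition, and $\sum_{|I|\le d}\norm[0]{X^I\phi}\le C\cN(\phi)$.
\end{enumerate}
\end{Cor}

By the theorems of Tr\`eves \cite{T1,T2}, cf.\ \cite[Theorem 4.2, Remark 4.4]{FS}, a hypoelliptic operator of principal type with analytic coefficients satisfies the estimate in (1). So (1) contains \cite[Theorem 1.1]{FS}. For $d=1$ it covers all systems of real vector fields of finite type, whereas \cite[Corollary 6.2]{FS} requires them to be analytic and to generate a stratified Lie algebra.

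\subsection{Preliminaries}
Kotake and Narasimhan \cite{KN} and Komatsu \cite{Ko} proved that the analytic vectors of an elliptic operator are analytic. Versions for weight functions, with non-analytic coefficients, are due to Boiti and Jornet \cite{BJ} and F\"urd\"os \cite{F}. For non-elliptic operators the Theorem of Iterates fails in the non-analytic Gevrey classes, by M\'etivier \cite{M78}, and in all strongly non-quasianalytic Denjoy-Carleman classes \cite{FS2}. Some restriction like \eqref{Xi} is therefore needed.

The loss of regularity of Gevrey vectors has been studied for particular families of operators: see Baouendi and M\'etivier \cite{BM} for principal type, Bolley and Camus \cite{BC} for a class of hypoelliptic operators, and Derridj \cite{D19,D20} and Tartakoff \cite{Ta} for second order operators. The proof in \cite{FS} rests on the main estimate of \cite{BM}, together with the observation that \eqref{Xi} absorbs the loss. We keep this observation but do not use \cite{BM}.

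Several other ideas have predecessors. A classical approach deduces the regularity of vectors from the hypoellipticity of an operator in one more variable, cf.\ \cite{D19}; here the operators $P-z$ take its place. M\'etivier \cite{M80} and Cordaro and F\"urd\"os \cite{CF} combined a right inverse with the closed graph theorem to quantify hypoellipticity and to transfer it to larger classes. Converse results for self-adjoint operators go back to \cite{M78}. Conditions on commutators similar to \eqref{comm} are familiar from the theory of smooth hypoellipticity, see \cite{OR,Mo}.

\begin{Not}
Constants $C$ may change from line to line. $\Pi_\lambda$ is the Fourier multiplier given by the indicator function of $\{|\xi|\le\lambda\}$, and $\G^s$ is the Gevrey class of order $s$.
\end{Not}

\subsection{Outline of the paper}
Section \ref{S2} collects the facts on weights and vectors which we need. Theorem \ref{Main} is proven in Section \ref{S3}, and Theorem \ref{Comm} and Corollary \ref{List} in Section \ref{S4}. We do not obtain a characterization for a single non-self-adjoint operator when nothing is assumed about its adjoint.

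One might hope that the words ``of principal type'' in \cite[Theorem 1.1]{FS} could simply be replaced by ``subelliptic''. In Section \ref{S5} we show that this is false. Thus neither \eqref{H} nor \eqref{comm} can be omitted.

\begin{Thm}\label{Counter}
For every weight function $\omega$ satisfying \eqref{Xi} there is a formally self-adjoint operator $P$ on $\R^6$ with polynomial coefficients such that:
\begin{enumerate}
\item For all open $V$ and all $s\ge0$, if $u\in\D'(V)$ and $Pu\in H^s_{loc}(V)$ then $u\in H^{s+4}_{loc}(V)$. In particular $P$ is hypoelliptic and subelliptic.
\item The equation $Pu=0$ has a solution which is not of class $\{\omega\}$ near $0$. Hence the Theorem of Iterates fails both in $\E^{\{\omega\}}$ and in $\E^{(\omega)}$.
\end{enumerate}
\end{Thm}

\section{Ultradifferentiable classes and vectors}\label{S2}

\subsection{Weight functions}
Clearly $W^h_k$ is increasing in $k$ and in $h$.

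\begin{Lem}\label{Weights}
Let $\omega$ be a weight function, $h>0$ and $t>1$.
\begin{enumerate}
\item $\omega(t^\theta)\le\theta\omega(t)$ for $0<\theta\le1$, and $W^h_jW^h_k\le W^h_{j+k}$.
\item $t^k\le W^h_ke^{\omega(t)/h}$. If $t^k\le e^{\omega(t)/h}$, then $W^h_k\le t^k$.
\item Assume \eqref{Xi}. For each $a\in\N$ there is $L$, depending only on $a$ and $\omega$, with $\omega(t^a)\le L(\omega(t)+1)$ and $W^h_{ak}\le e^{1/h}W^{Lh}_k$. Moreover $\omega(t)=O((\log t)^A)$ for some $A$.
\item Assume \eqref{Xi}. For each $A>0$ there is $C$ such that $(Ak)^k\le CW^h_k$ for all $k$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) holds since $\varphi_\omega$ and $\varphi^\ast_\omega$ are convex and vanish at $0$.

The first claim in (2) is the definition. For the second, note that $s^ke^{-\omega(s)/h}\le t^k$ if $1\le s\le t$. If $s\ge t$, then (1) gives $\omega(s)\ge\omega(t)\log s/\log t\ge hk\log s$, so that $s^ke^{-\omega(s)/h}\le1$.

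Condition \eqref{Xi} and $\omega(2t)=O(\omega(t))$ give $\varphi_\omega(2s)=O(\varphi_\omega(s))$. Iterating this we obtain the two bounds for $\omega$ in (3), and then $W^h_{ak}=\sup_{s\ge1}s^ke^{-\omega(s^{1/a})/h}\le e^{1/h}W^{Lh}_k$.

For (4) take $t=eAk$ in (2) and use $\omega(t)=o(t)$.
\end{proof}

In particular, under \eqref{Xi} every Gevrey function is of class $(\omega)$, and $W^h_{d_\alpha}$ may be replaced by $W^h_{|\alpha|}$ in \eqref{vec}. We shall do so from now on. We also use the Paley-Wiener theorem of \cite[Section 3]{BMT}: under \eqref{Xi}, a compactly supported distribution $f$ is of class $[\omega]$ if and only if $\hat f(\xi)=O(e^{-c\omega(|\xi|)})$ for some, resp.\ every, $c>0$.

\begin{Lem}\label{Fourier}
Let $\tau$ be any weight function, $h>0$ and $\chi\in\G^2(V)\cap\D(V)$. Put $\Phi(\lambda)=\min\{\tau(\lambda)/h,\lambda^{1/3}\}$. Then for large $\lambda$ and all $v$
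\[
|\widehat{\chi v}(\xi)|\le C\lambda e^{-\Phi(\lambda)}\norm[V,\tau,h]{v},\qquad|\xi|=\lambda^3.
\]
\end{Lem}

\begin{proof}
Let $\norm[V,\tau,h]{v}=1$ and $k=\lfloor\Phi(\lambda)/\log\lambda\rfloor$. For $|\beta|\le k$ we have $|D^\beta v|\le\lambda^{|\beta|}$ on $V$ by Lemma \ref{Weights}(2), and $|D^\beta\chi|\le C(Ck^2)^{|\beta|}\le C\lambda^{|\beta|}$. Hence $|\xi_j|^k|\widehat{\chi v}(\xi)|\le C(2\lambda)^k$ for all $j$. Since $|\xi_j|\ge2\lambda^2$ for some $j$, we get $|\widehat{\chi v}(\xi)|\le C\lambda^{-k}\le C\lambda e^{-\Phi(\lambda)}$.
\end{proof}

\begin{Lem}\label{Baire}
Let $\tau$ be a weight function and $V'\Subset V$. Let $Y$ be a Fr\'echet space with a continuous linear map into $\D'(V)$ whose range lies in $\E^{[\tau]}(V)$. Then $\norm[V',\tau,h]{\cdot}$ is a continuous seminorm on $Y$ for some, resp.\ every, $h>0$.
\end{Lem}

\begin{proof}
The sets $\{v\in Y:\norm[V',\tau,h]{v}\le j\}$ are closed and absolutely convex. They cover $Y$ as $h,j$ run through $\N$, resp.\ as $j$ runs through $\N$ for any fixed $h$. Now apply Baire's theorem.
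\end{proof}

\subsection{Vectors}
The first part of the next statement is known, cf.\ \cite{F}. Under \eqref{Xi} its proof is short.

\begin{Prop}\label{Easy}
Let $\omega$ satisfy \eqref{Xi} and let $\sP$ and $P$ have coefficients in $\E^{[\omega]}(U)$.
\begin{enumerate}
\item $\E^{[\omega]}(U)\subseteq\E^{[\omega]}_0(U;\sP)$.
\item If the Theorem of Iterates holds for $P$ in $\E^{[\omega]}$, then $P$ satisfies \eqref{H}.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) Let $f\in\E^{[\omega]}(U)$, $d=\max d_\nu$ and $|\alpha|=k\ge1$. By the Leibniz rule $P^\alpha f$ is a sum of at most $(Ck)^{dk}$ products. Each consists of $k$ derivatives of coefficients and one derivative of $f$, of total order $\le dk$. By Lemma \ref{Weights} we have on a given compact set, for some, resp.\ every, $h$,
\[
|P^\alpha f|\le C(Ck)^{dk}W^h_{dk}\le CW^h_{2dk}\le CW^{Lh}_k,
\]
with $L$ independent of $h$.

(2) Let $(P-z)u=f\in\E^{[\omega]}(V)$. Shrinking $V$, we may assume that $u\in H^\sigma_{loc}(V)$ for some $\sigma\le0$. Since $P^ku=z^ku+\sum_{j<k}z^{k-1-j}P^jf$, part (1) and Lemma \ref{Weights} give
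\[
\norm[\sigma]{\phi P^ku}\le C(k+1)(1+|z|)^kW^h_k\le CW^h_{2k}\le CW^{Lh}_k
\]
for $\phi\in\D(V)$. So $u$ is an $[\omega]$-vector and hence of class $[\omega]$.
\end{proof}

\begin{Rem}\label{Coeff}
Let $\omega$ satisfy \eqref{Xi} and let $P$ have merely smooth coefficients. By Lemma \ref{Weights}(3), $P$ maps $[\omega]$-vectors to $[\omega]$-vectors. If the Theorem of Iterates holds, then $Px^\beta\in\E^{[\omega]}(U)$ for every monomial $x^\beta$. Induction on $|\beta|$ shows that all coefficients of $P$ are of class $[\omega]$.
\end{Rem}

\section{Iterates and hypoellipticity}\label{S3}

In this section $P$ is an operator of order $d$ with smooth coefficients in $U$.

\subsection{An approximate resolvent}
Let $B\Subset U$ be an open ball. After cutting off the coefficients outside a neighborhood of $\overline B$, we can let $P$ act on the spaces $H^\sigma$.

\begin{Lem}\label{Res}
Let $\sigma\le0$ and suppose that $P^\ast$ satisfies \eqref{subit} on $B$ for some $s>-\sigma$ and some $N$. Then there is an integer $m\ge\max\{1,-\sigma\}$ with the following property. For all large $R$ and $\mu=R^m$ there are operators $E(z):H^\sigma\to H^{-m}$ and $K(z):H^\sigma\to\Pi_\mu L^2$, holomorphic near $|z|\le2R$, such that for $|z|\le2R$
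\[
\norm{E(z)}\le1,\qquad\norm{K(z)}\le C\mu^m,\qquad(P-z)E(z)f=f-K(z)f\quad\text{in }B.
\]
\end{Lem}

\begin{proof}
For $f\in H^{-s}$ the antilinear form $((P^\ast)^j\phi)_{j\le N}\mapsto(f,\phi)$, $\phi\in\D(B)$, is bounded on a subspace of $(L^2)^{N+1}$. Representing it by an element of the closure of this subspace, we obtain bounded linear operators $G_j:H^{-s}\to L^2$ with $f=\sum_{j\le N}P^jG_jf$ in $B$.

Choose $m\ge\max\{1,-\sigma,dN,(N+1)/(s+\sigma)\}$. Then $I-\Pi_\mu:H^\sigma\to H^{-s}$ has norm at most $R^{-N-1}$. Hence for $|z|\le2R$ the operators
\[
G(z)=\sum_{j\le N}z^jG_j(I-\Pi_\mu),\qquad\widetilde G(z)=\sum_{0\le i<j\le N}z^iP^{j-1-i}G_j(I-\Pi_\mu)
\]
have norm $O(1/R)$ as maps $H^\sigma\to H^\sigma$ and $H^\sigma\to H^{-m}$, respectively. In $B$ we have
\[
(P-z)\widetilde G(z)f=\sum_{j\le N}(P^j-z^j)G_j(I-\Pi_\mu)f=(I-G(z)-\Pi_\mu)f.
\]
So we can take $E(z)=\widetilde G(z)(I-G(z))^{-1}$ and $K(z)=\Pi_\mu(I-G(z))^{-1}$.
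\end{proof}

\subsection{From hypoellipticity to the regularity of vectors}
The next theorem needs hypoellipticity only for $z$ in an open set, and allows it to be known in a smaller class.

\begin{Thm}\label{Transfer}
Let $\omega,\tau$ be weight functions such that $\omega$ satisfies \eqref{Xi}, $\omega=O(\tau)$ and $\tau(t)=O(t)$. Let $\sigma\le0$. Suppose that near each point $P^\ast$ satisfies \eqref{subit} for some $s>-\sigma$ and some $N$. If $P-z$ is $[\tau]$-hypoelliptic for all $z$ in a non-empty open set $S\subseteq\C$, then
\[
\E^{[\omega]}_\sigma(U;P)\subseteq\E^{[\omega]}(U).
\]
If $\omega=o(\tau)$, then $\{\tau\}$-hypoellipticity suffices also for the Beurling conclusion.
\end{Thm}

\begin{proof}
Let $u\in\E^{[\omega]}_\sigma(U;P)$. Let $B'\Subset B$ be concentric balls such that Lemma \ref{Res} applies to $B$, and let $\chi\in\G^2\cap\D(B')$. It suffices to show that $\chi u$ is of class $[\omega]$.

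\emph{Step 1: Uniformity in $z$.} For $z\in S$ let $Y_z$ be the space of all $v\in H^{-m}$ such that $\norm[B,\tau,h]{(P-z)v}<\infty$ for $h=1$, resp.\ for all $h>0$. With these seminorms and $\norm[-m]{\cdot}$ it is a Fr\'echet space, and its elements are of class $[\tau]$ in $B$. If $g\in\Pi_\mu L^2$, $\mu>1$, then $|D^\beta g|\le C\mu^{|\beta|+n/2}\norm[0]{g}$. So Lemma \ref{Weights}(2) gives
\begin{equation}\label{band}
\norm[B,\tau,h]{g}\le C\mu^{n/2}e^{\tau(\mu)/h}\norm[0]{g}\qquad\text{for all }h>0.
\end{equation}
By Lemma \ref{Baire}, for each $z\in S$ there is $\nu\in\N$ such that
\begin{equation}\label{apriori}
\norm[B',\tau,h_1]{v}\le\nu\bigl(\norm[B,\tau,1/\nu]{(P-z)v}+\norm[-m]{v}\bigr),\qquad v\in Y_z.
\end{equation}
Here $h_1=\nu$ in the case of $\{\tau\}$-hypoellipticity, while in the case of $(\tau)$-hypoellipticity $h_1>0$ can be prescribed in advance. Let $S_\nu$ be the set of $z\in S$ for which \eqref{apriori} holds. By Baire's theorem the closure of some $S_\nu$ contains a disc $|z-z_0|\le r$ with $0<r\le1$. We fix $\nu$, $z_0$ and $r$.

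\emph{Step 2: A decomposition of $u$.} Let $\lambda$ be large, put $\Phi(\lambda)=\min\{\tau(\lambda)/h_1,\lambda^{1/3}\}$ and
\[
\theta=\min\Bigl\{\frac14,\frac1{2\nu h_1}\Bigr\},\qquad\mu=\lambda^\theta,\qquad R=\mu^{1/m},\qquad t=R^{1/3}.
\]
Lemma \ref{Weights}(1) and $\tau(\mu)=O(\lambda^{1/4})$ imply
\begin{equation}\label{half}
\nu\tau(\mu)\le\Phi(\lambda)/2.
\end{equation}
Choose $\phi\in\D(U)$ with $\phi=1$ on $B$. Let $h,c>0$ be such that $\norm[\sigma]{\phi P^ju}\le CW^h_j$ for all $j$ and, for large $\lambda$,
\begin{equation}\label{cond}
c\,\omega(\lambda)\le\omega(t)/h,\qquad6c\,\omega(\lambda)\le\Phi(\lambda).
\end{equation}
We discuss the choice of these constants in Step 4. Put $k=\lfloor c\,\omega(\lambda)/\log t\rfloor$, which is $\ge1$ for large $\lambda$, and $u_j=\phi(P-z_0)^ju$. Lemma \ref{Weights}(2) and the binomial theorem give
\[
\norm[\sigma]{u_j}\le C(t+|z_0|)^j\le C(2t)^j,\qquad j\le k.
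\]
For $|\zeta|\le R$ we define
\[
f(\zeta)=u_k-\zeta^ku_0,\qquad w(\zeta)=\sum_{j<k}\zeta^{k-1-j}u_j-E(z_0+\zeta)f(\zeta).
\]
In $B$ the operator $P-z_0-\zeta$ maps the sum over $j$ to $f(\zeta)$. Therefore
\begin{equation}\label{weq}
(P-z_0-\zeta)w(\zeta)=K(z_0+\zeta)f(\zeta)\quad\text{in }B.
\end{equation}
Let $w_{k-1}$ and $E_{k-1}$ be the coefficients of $\zeta^{k-1}$ in the Taylor series of $w(\zeta)$ and $E(z_0+\zeta)$. Then
\begin{equation}\label{dec}
u_0=E_{k-1}u_k+w_{k-1}.
\end{equation}

\emph{Step 3: Estimates.} Let $|\xi|=\lambda^3$. Cauchy's inequality on $|\zeta|=R$ yields
\[
\norm[-m]{E_{k-1}u_k}\le CR^{1-k}(2t)^k\le CRt^{-k}\le CRt\,e^{-c\omega(\lambda)}.
\]
Hence the Fourier transform of $\chi E_{k-1}u_k$ at $\xi$ is bounded by $C\lambda^Ce^{-c\omega(\lambda)}$.

For $|\zeta|\le r$ we have $\norm[-m]{w(\zeta)}+\norm[\sigma]{f(\zeta)}\le C(2t)^k$, and $w(\zeta)\in Y_{z_0+\zeta}$ by \eqref{weq} and \eqref{band} whenever $z_0+\zeta\in S$. If $z_0+\zeta\in S_\nu$, then \eqref{band}, \eqref{apriori} and \eqref{half} give $\norm[B',\tau,h_1]{w(\zeta)}\le C\lambda^Ce^{\Phi(\lambda)/2}(2t)^k$. By Lemma \ref{Fourier},
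\[
|\widehat{\chi w(\zeta)}(\xi)|\le C\lambda^Ce^{-\Phi(\lambda)/2}(2t)^k.
\]
The left-hand side is continuous in $\zeta$, so this bound holds for all $|\zeta|\le r$. Cauchy's inequality on $|\zeta|=r$, together with $2t/r\le t^2$ and \eqref{cond}, shows that
\[
|\widehat{\chi w_{k-1}}(\xi)|\le C\lambda^Ce^{-\Phi(\lambda)/2}t^{2k}\le C\lambda^Ce^{-c\omega(\lambda)}.
\]
From \eqref{dec} and Lemma \ref{Weights}(3) we conclude that $\widehat{\chi u}(\xi)=O(e^{-c\omega(|\xi|)/L})$, where $L$ depends only on $\omega$.

\emph{Step 4: Choice of the constants.} Since $t$ is a fixed power of $\lambda$, we have $\omega(\lambda)=O(\omega(t))$. Also $\omega=O(\Phi)$. If $u$ is an $\{\omega\}$-vector, then $h$ is given and \eqref{cond} holds for small $c$.

If $u$ is an $(\omega)$-vector, let $c$ be arbitrary. In the case of $(\tau)$-hypoellipticity we prescribe $h_1$ in Step 1 so small that the second inequality in \eqref{cond} holds. If $\omega=o(\tau)$, it holds for every $h_1$. Finally we choose $h$ so small that the first inequality holds. In all cases the Paley-Wiener theorem completes the proof.
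\end{proof}

Taking $\tau(t)=\max\{0,t^{1/s}-1\}$ and using Proposition \ref{Easy}(1), we can turn known results on analytic or Gevrey hypoellipticity into Theorems of Iterates.

\begin{Cor}
Let $s\ge1$ and let $P$ have coefficients in $\G^s(U)$. Suppose that $P^\ast$ has subelliptic iterates and that $P-z$ is $\G^s$-hypoelliptic for all $z$ in a non-empty open set. Then the Theorem of Iterates holds for $P$ in $\E^{\{\omega\}}$ and in $\E^{(\omega)}$ for every $\omega$ satisfying \eqref{Xi}.
\end{Cor}

\subsection{Necessity of the subelliptic estimates}

\begin{Prop}\label{Spec}
Let $\omega$ satisfy \eqref{Xi} and let $P=P^\ast$. Suppose that $\E^{(\omega)}_0(B;P)\subseteq\E^{\{\omega\}}(B)$ for every ball $B\Subset U$. Then each point has a neighborhood $V$ such that for some $\eps>0$ and all $N\in\N$
\[
\norm[\eps N]{\phi}\le C_N\bigl(\norm[0]{P^N\phi}+\norm[0]{\phi}\bigr),\qquad\phi\in\D(V).
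\]
In particular $P$ is subelliptic and has subelliptic iterates.
\end{Prop}

\begin{proof}
Let $V\Subset B'\Subset B\Subset U$ be balls and let $\chi\in\G^2\cap\D(B')$ be equal to $1$ on $V$. Consider the Fr\'echet space of all $u$ with $\sup_k\norm[L^2(B)]{P^ku}/W^h_k<\infty$ for every $h$. By Lemmas \ref{Baire}, \ref{Fourier} and \ref{Weights}(3) there are $c,h,C>0$ such that on this space
\begin{equation}\label{tail}
\norm[0]{(I-\Pi_\lambda)\chi u}\le Ce^{-c\omega(\lambda)}\sup_k\norm[L^2(B)]{P^ku}/W^h_k,\qquad\lambda>1.
\end{equation}

The symmetric operator $P\oplus(-P)$ on $\D(B)^2\subseteq L^2(B)^2$ has equal deficiency indices, and hence a self-adjoint extension $A$. Being a restriction of the adjoint, $A$ acts as $P\oplus(-P)$ in the sense of distributions. For $\phi\in\D(V)$ and $R>1$ let $u$ be the first component of $1_{[-R,R]}(A)(\phi,0)$. The spectral theorem and Lemma \ref{Weights}(2) give
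\[
\norm[L^2(B)]{\phi-u}\le R^{-N}\norm[0]{P^N\phi},\qquad\norm[L^2(B)]{P^ku}\le R^k\norm[0]{\phi}\le W^h_ke^{\omega(R)/h}\norm[0]{\phi},
\]
the latter for every $h$. Take $R=\lambda^\theta$ with $\theta=\min\{1,ch/2\}$. Since $\phi=\chi(\phi-u)+\chi u$, we obtain from \eqref{tail} and Lemma \ref{Weights}(1) that
\[
\norm[0]{(I-\Pi_\lambda)\phi}\le C\lambda^{-\theta N}\norm[0]{P^N\phi}+Ce^{-c\omega(\lambda)/2}\norm[0]{\phi}\le C_N\lambda^{-\theta N}\bigl(\norm[0]{P^N\phi}+\norm[0]{\phi}\bigr).
\]
Summation over dyadic $\lambda$ proves the claim with $\eps=\theta/2$.
\end{proof}

\begin{Prop}\label{AllClasses}
Let $\omega$ be a weight function. Suppose that $\E^{(\rho)}_0(U;P)\subseteq C^\infty(U)$ for all weight functions $\rho\le\omega$ satisfying \eqref{Xi}. Then $P$ has subelliptic iterates.
\end{Prop}

\begin{proof}
Let $B\Subset U$ be a ball and let $Y$ be the Fr\'echet space of all $u$ supported in $\overline B$ with $P^ku\in L^2$ for all $k\ge0$. It is enough to show that each $u\in Y$ is smooth, since then \eqref{subit} follows from the closed graph theorem.

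Put $s_0=0$. For $k\ge1$ choose $s_k\ge\max\{1,2s_{k-1}\}$ so large that $e^{s_k}\ge\norm[0]{P^ku}$ and $\varphi_\omega(s)\ge\sqrt k\,s$ for $s\ge s_k$. Let $g=\sqrt k$ on $[s_k,s_{k+1})$, and define $\rho(e^s)=\int_0^sg$ for $s\ge0$ and $\rho=0$ on $[0,1]$. The function $g$ is increasing and unbounded, and $g(2s)\le\sqrt2\,g(s)$ for $s\ge s_1$. So $\rho$ is a weight function satisfying \eqref{Xi}.

On $[s_k,s_{k+1}]$ we have $\rho(e^s)\le\sqrt k\,s\le\varphi_\omega(s)$. Thus $\rho\le\omega$, and the sequences associated to $\rho$ satisfy
\[
W^h_k\ge\exp\bigl(ks_k-\sqrt k\,s_k/h\bigr)\ge\norm[0]{P^ku}
\]
for each $h$ and all large $k$. Hence $u\in\E^{(\rho)}_0(U;P)$, and $u$ is smooth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
(2) Condition \eqref{H} is necessary by Proposition \ref{Easy}(2). Conversely, assume \eqref{H}. We apply Theorem \ref{Transfer} on each open $V\subseteq U$ and for each $\sigma\le0$, with the pair $\rho,\omega$ in place of $\omega,\tau$. This gives $\E^{[\rho]}(V;P)\subseteq\E^{[\rho]}(V)$. As $\E^{[\omega]}\subseteq\E^{[\rho]}$, the reverse inclusion follows from Proposition \ref{Easy}(1).

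(1) Necessity follows from Propositions \ref{Easy}(2) and \ref{Spec}. Suppose that $P$ is subelliptic and satisfies \eqref{H}. Theorem \ref{Transfer} with $\sigma=0$, $N=1$ and $\tau=\omega$ gives $\E^{[\omega]}_0(V;P)\subseteq\E^{[\omega]}(V)$ for all open $V$. By Proposition \ref{Spec}, $P^\ast=P$ has subelliptic iterates, so that (2) applies.

(3) For sufficiency apply (2) to $P$ and to $P^\ast$. Necessity follows from Propositions \ref{Easy}(2) and \ref{AllClasses}.
\end{proof}

\section{Commutator estimates}\label{S4}

We now assume the hypotheses of Theorem \ref{Comm} and work near a point, say $0$. Let $V\Subset U$ be a neighborhood of $\{|x|\le4r\}$ on which \eqref{sub} and \eqref{comm} hold with the same $\eps\in(0,1)$. After multiplication by a Gevrey cut-off which equals $1$ on $V$, the coefficients are compactly supported and of class $[\omega]$ in $\R^n$. We put $d=\max d_\nu$, and write $\norm{\cdot}=\norm[0]{\cdot}$ and $\norm{\sP\phi}=\sum_\nu\norm{P_\nu\phi}$.

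\subsection{Microlocal cut-offs}
Let $\lambda$ be a large parameter. A function of $\lambda$ is called \emph{negligible} if it is $O(e^{-c\omega(\lambda)})$ for some, resp.\ every, $c>0$. The letter $\kappa$ denotes a generic negligible function. The functions $\lambda^C\kappa$ and $e^{-\lambda^a}$, $a>0$, are negligible.

A family of operators is called negligible if its norm $H^{-s}\to H^s$ is negligible for every $s\ge0$. If all these norms are polynomially bounded in $\lambda$, then by interpolation it suffices to check this for $s=0$. This remark applies to all families in Lemma \ref{Cut} below.

Fix $\varrho\ge0$ of a Gevrey class of order less than $2$, supported in the unit ball, with $\int\varrho=1$. Then $|\hat\varrho(\xi)|\le Ce^{-|\xi|^{1/2}}$. Put
\[
\delta=\lambda^{-\eps^2/(2n+3)},\qquad J=\lfloor\delta^{-1/2}\rfloor,
\]
and note that $\delta^{-2}\le\lambda^{1/2}$. For $0\le j\le J$ let $\chi_j$ and $\psi_j$ be the convolutions of $\delta^{-n}\varrho(\cdot/\delta)$ with the indicator functions of
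\[
\{|x|\le r+(3j+1)\delta\}\qquad\text{and}\qquad\bigl\{\bigl||\xi|-4\bigr|\le1+(3j+1)\delta\bigr\}.
\]
Then $\chi_{j+1}=1$ on the $\delta$-neighborhood of $\supp\chi_j$, and likewise for $\psi_j$. For large $\lambda$ the supports lie in $\{|x|\le2r\}$ and $\{2\le|\xi|\le6\}$, and
\begin{equation}\label{hat}
|\hat\chi_j(\eta)|+|\hat\psi_j(\eta)|\le Ce^{-|\delta\eta|^{1/2}}.
\end{equation}
We set $\Psi_j=\psi_j(D/\lambda)$ and $A_j=\chi_j\Psi_j$. For $\zeta=(\eta,y)\in\R^{2n}$ let $T_\zeta\phi(x)=e^{ix\eta}\phi(x+y/\lambda)$. Then
\begin{equation}\label{super}
A_j=(2\pi)^{-2n}\int\hat\chi_j(\eta)\hat\psi_j(y)\,T_\zeta\,d\zeta.
\end{equation}
Finally let $\Pi'=\Pi_{7\lambda}-\Pi_\lambda$, and fix $\phi_1\in\D(V)$ with $\phi_1=1$ for $|x|\le3r$.

\begin{Lem}\label{Cut}
The following families are negligible, uniformly in $j$ and $|\zeta|\le\delta^{-2}$:
\[
(I-\Pi')T_\zeta A_j,\qquad A_j(1-\phi_1),\qquad A_jQ(I-A_{j+1})\quad\text{for }Q\in\{I,P_1,\dots,P_\ell\}.
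\]
\end{Lem}

\begin{proof}
We use two facts. First, by Young's inequality,
\begin{equation}\label{young}
\norm[L^2\to L^2]{1_F(D)\,f\,1_G(D)}\le\int_{|\eta|\ge\dist(F,G)}|\hat f(\eta)|\,d\eta.
\end{equation}
Suppose that $\dist(F,G)\ge\lambda^{1/2}$. Then the right-hand side is negligible if $f=\chi_j$, by \eqref{hat}. It is also negligible if $f$ is a fixed test function of class $[\omega]$, by Lemma \ref{Weights}(3). Second, by \eqref{hat} and $\lambda\delta^2\ge\lambda^{1/2}$, the convolution kernel of $\Psi_j$ has negligible $L^1$-norm on $\{|x|\ge\delta\}$.

Since $T_\zeta$ shifts frequencies by at most $\lambda^{1/2}$, the first fact applies to the first family. The second fact applies to the second family. For the third we write
\[
A_jQ(I-A_{j+1})=\chi_j\Psi_jQ(I-\Psi_{j+1})+\chi_j\Psi_jQ(1-\chi_{j+1})\Psi_{j+1}.
\]
The first term vanishes if $Q=I$. If $Q=P_\nu=\sum D^\beta q_\beta$, it is negligible by \eqref{young}, because $\lambda\delta\ge\lambda^{1/2}$. The operator $Q(1-\chi_{j+1})\Psi_{j+1}$ is polynomially bounded on $L^2$, and the functions in its range are supported at distance $\ge\delta$ from $\supp\chi_j$. So the second term is negligible by the second fact.
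\end{proof}

\begin{Lem}\label{Loc}
For $\phi\in\D(V)$ and $1\le i\le n$ we have
\[
\norm{\phi}+\norm{[\sP,x_i]\phi}+\lambda^{-1}\norm{[\sP,D_i]\phi}\le C\lambda^{-\eps^2}\cN(\phi)+C\lambda\norm[d]{(I-\Pi')\phi}.
\]
\end{Lem}

\begin{proof}
Write $e=\norm[d]{(I-\Pi')\phi}$. By \eqref{sub}, $\norm{\phi}\le C\lambda^{-\eps}\cN(\phi)+e$. Therefore
\[
\cN(\phi)^{1-\eps}\norm{\phi}^\eps\le\lambda^{-\eps^2}\cN(\phi)+\lambda^{\eps-\eps^2}\norm{\phi}\le C\lambda^{-\eps^2}\cN(\phi)+\lambda e.
\]
For $Q=[P_\nu,D_i]$, \eqref{young} shows that $(I-\Pi_{8\lambda})Q\Pi'$ is uniformly bounded on $L^2$. Hence $\norm{Q\phi}\le9\lambda\norm[-1]{Q\phi}+C\norm{\phi}+Ce$. Now the claim follows from \eqref{comm}.
\end{proof}

\begin{Prop}\label{Step}
Let $\sigma\in\R$ and $w\in H^\sigma$. Uniformly in $j$ we have
\begin{align}
\norm{A_jw}&\le C\delta^2\cN(A_jw)+\kappa\norm[\sigma]{w},&&j\le J,\label{step1}\\
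\norm{\sP A_jw}&\le\norm{A_j\sP w}+C\delta^2\cN(A_{j+1}w)+\kappa\norm[\sigma]{w},&&j<J.\label{step2}
\end{align}
\end{Prop}

\begin{proof}
The first estimate follows from Lemmas \ref{Loc} and \ref{Cut}, since $\lambda^{-\eps^2}=\delta^{2n+3}$.

For the second let $v=A_{j+1}w$ and $|\zeta|\le\delta^{-2}$. For $0\le s\le1$ we have $T_{s\zeta}v\in\D(V)$. The function $F(s)=T_{s\zeta}^{-1}\sP T_{s\zeta}v$ satisfies
\[
F'(s)=iT_{s\zeta}^{-1}\bigl[\sP,\eta x+yD/\lambda\bigr]T_{s\zeta}v,\qquad\cN(T_{s\zeta}v)=\norm{F(s)}+\norm{v}.
\]
By Lemmas \ref{Loc} and \ref{Cut},
\[
\norm{F'(s)}\le C|\zeta|\delta^{2n+3}\bigl(\norm{F(s)}+\norm{v}\bigr)+\kappa\norm[\sigma]{w}.
\]
Since $|\zeta|\delta^{2n+3}\le1$, Gronwall's inequality gives
\[
\norm{[\sP,T_\zeta]v}=\norm{F(1)-F(0)}\le C|\zeta|\delta^{2n+3}\cN(v)+\kappa\norm[\sigma]{w}.
\]
For $|\zeta|>\delta^{-2}$ we use the trivial bound $\norm{[\sP,T_\zeta]v}\le C|\zeta|^d\lambda^C\norm[\sigma]{w}$.

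We insert these bounds into \eqref{super}. By \eqref{hat} the region $|\zeta|>\delta^{-2}$ contributes $\kappa\norm[\sigma]{w}$, and $\int|\zeta|\,|\hat\chi_j(\eta)\hat\psi_j(y)|\,d\zeta\le C\delta^{-2n-1}$. Thus
\[
\norm{[\sP,A_j]v}\le C\delta^2\cN(v)+\kappa\norm[\sigma]{w}.
\]
Finally, by Lemma \ref{Cut}, $\norm{\sP A_j(w-v)}+\norm{A_j\sP(w-v)}\le\kappa\norm[\sigma]{w}$.
\end{proof}

\subsection{Vectors and applications}

\begin{proof}[Proof of Theorem \ref{Comm}]
The hypotheses are local, so by Proposition \ref{Easy}(1) it is enough to show that $u\in\E^{[\omega]}_\sigma(U;\sP)$ is of class $[\omega]$ near $0$. Choose $\phi_0\in\D(U)$ with $\phi_0=1$ on $V$, and put $u_\alpha=\phi_0P^\alpha u$ and $u_\emptyset=\phi_0u$. For $k\le J$ and $i\le k$ let
\[
M=\max_{|\alpha|\le k}\norm[\sigma]{u_\alpha},\qquad b_i=\max_{j+|\alpha|\le i}\cN(A_ju_\alpha).
\]
The distribution $P_\nu u_\alpha-u_{\nu\alpha}$ vanishes in $V$. So Lemma \ref{Cut} gives $\norm{A_jP_\nu u_\alpha}\le\norm{A_ju_{\nu\alpha}}+\kappa M$ for $|\alpha|<k$. Combining this with \eqref{step2} and \eqref{step1}, we get for $j+|\alpha|<k$
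\[
\cN(A_ju_\alpha)\le C\delta^2\Bigl(\cN(A_ju_\alpha)+\cN(A_{j+1}u_\alpha)+\sum_\nu\cN(A_ju_{\nu\alpha})\Bigr)+\kappa M.
\]
Hence $b_i\le\delta b_{i+1}+\kappa M$ for $i<k$ and large $\lambda$, with $\kappa$ independent of $i$ and $k$. Since $b_k\le C\lambda^CM$, it follows that
\begin{equation}\label{iter}
\norm{A_0u_\emptyset}\le b_0\le(C\lambda^C\delta^k+2\kappa)M.
\end{equation}

Put $t=\delta^{-1/2}$. Choose $c,h>0$ such that $\norm[\sigma]{u_\alpha}\le CW^h_{|\alpha|}$, $\kappa=O(e^{-2c\omega(\lambda)})$ and $c\,\omega(\lambda)\le\omega(t)/h$ for large $\lambda$. By Lemma \ref{Weights}(3) this is possible for some $c$ in the Roumieu case and for every $c$ in the Beurling case. Let $k=\lfloor c\,\omega(\lambda)/\log t\rfloor$. Then $k\le J$ for large $\lambda$, and $M\le Ct^k$ by Lemma \ref{Weights}(2). So \eqref{iter} gives $\norm{A_0u_\emptyset}\le C\lambda^Ce^{-c\omega(\lambda)}$, that is, $\norm{A_0u_\emptyset}$ is negligible.

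Let $\chi\in\G^2$ be supported in $\{|x|\le r\}$ and equal to $1$ near $0$. Then
\[
\chi u=\chi A_0u_\emptyset+\chi(I-\Psi_0)u_\emptyset.
\]
At $|\xi|=4\lambda$ the Fourier transform of the first term is negligible by what we have shown. That of the second term is negligible too, because $\psi_0(\eta/\lambda)=1$ for $|\eta-\xi|\le\lambda$ and $|\hat\chi(\eta)|\le Ce^{-|\eta|^{1/3}}$. By the Paley-Wiener theorem $\chi u$ is of class $[\omega]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{List}]
The estimate \eqref{sub} holds in each case, either by assumption or, under the bracket condition, by H\"ormander \cite{H67}. It remains to verify \eqref{comm}.

(1) The left-hand side of \eqref{comm} is at most $C\norm[d-1]{\phi}$. Now interpolate between $\norm[d-1+\eps]{\phi}$ and $\norm[0]{\phi}$.

(2) Let $q(\phi)=\norm{\phi}^2+\sum(a_{jk}\partial_k\phi,\partial_j\phi)$. Integration by parts gives $q(\phi)\le C\cN(\phi)\norm{\phi}$. So it suffices to bound the left-hand side of \eqref{comm} by $Cq(\phi)^{1/2}$. Up to a term of order zero $[P,x_j]=2\sum_ka_{jk}\partial_k$, and the bound for this operator is the Cauchy-Schwarz inequality for the form $(a_{jk})$.

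The bound for $[P,D_j]$ is an inequality of Oleinik and Radkevich \cite{OR}, which can be seen as follows. Cut off $a(x,\xi)=\sum a_{kl}(x)\xi_k\xi_l$ by a non-negative test function, and put $b=(1+|\xi|^2)^{-1/2}\partial_{x_j}a\in S^1$. Since $a\ge0$ we have $b^2\le Ca$. The Fefferman-Phong inequality \cite[Section 18.6]{H3} states that the Weyl quantization of a non-negative symbol in $S^2$ is bounded below on $L^2$; we apply it to $Ca-b^2$. The operators $(b^w)^2-(b^2)^w$ and $a^w-\sum D_ka_{kl}D_l$ have order zero, so $\norm{b^w\phi}^2\le Cq(\phi)$. Finally $\norm[-1]{[P,D_j]\phi}\le\norm{b^w\phi}+C\norm{\phi}$.

(3) Let $n_k=\sum_{|I|\le k}\norm{X^I\phi}$. Integration by parts gives $n_k^2\le Cn_{k-1}n_{k+1}$, whence $n_{d-1}\le Cn_d^{1-1/d}n_0^{1/d}$. Both $[P_\nu,x_j]$ and $[P_\nu,D_j]$ are sums of terms $YX^I$ with $|I|\le d-1$. Here $Y$ has order $0$ in the first case, and order $\le1$ in the second, as we see by commuting first order operators to the left. So the left-hand side of \eqref{comm} is at most $Cn_{d-1}$.
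\end{proof}

\section{A subelliptic operator for which the Theorem of Iterates fails}\label{S5}

In this section we prove Theorem \ref{Counter}. The construction combines an operator of Baouendi-Goulaouic type \cite{BG} with small divisors, whose effect on hypoellipticity is known from Greenfield and Wallach \cite{GW}. The divisors are tuned to the logarithmic threshold for smooth hypoellipticity, cf.\ \cite{Mo}.

\subsection{The operator}
The letters $\kappa,\nu,\tau,t$ receive new meanings from now on.

\begin{Lem}\label{Dio}
There is an irrational number $\vartheta$ such that $\kappa(p,q)=2p-1-\vartheta q$ has the following properties.
\begin{enumerate}
\item For each $\eps>0$ there is $c>0$ with $|\kappa(p,q)|\ge ce^{-\eps q^2}$ for all $p,q\in\Z$.
\item There are integers $1\le p_j\le q_j$, with $q_j$ strictly increasing, and numbers $\tau_j\ge e^{q_j}$ such that $|\kappa(p_j,q_j)|\tau_j\le1$ and $q_j^2=o(\omega(\tau_j))$.
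\end{enumerate}
\end{Lem}

\begin{proof}
For $q\ge1$ let $g(q)=\min\{q,1+\varphi_\omega(q)/q\}$ and $s(q)=q^2/\sqrt{g(q)}$. Then $s(q)\ge q$ and $s(q)=o(q^2)$. Convexity gives $\varphi_\omega(s(q))\ge s(q)\varphi_\omega(q)/q$, so that $q^2=o(\varphi_\omega(s(q)))$.

Define $\vartheta=[0;a_1,a_2,\dots]$, with convergents $m_j/q_j$, recursively by $a_{j+1}=\lceil e^{s(q_j)}\rceil$. By the theory of continued fractions \cite[Chapter X]{HW},
\[
\frac1{2q_{j+1}}<|m_j-\vartheta q_j|<\frac1{q_{j+1}}\le e^{-s(q_j)},
\]
and $|m-\vartheta q|\ge|m_j-\vartheta q_j|$ for $m\in\Z$ and $q_j\le|q|<q_{j+1}$. Since $\log q_{j+1}=o(q_j^2)$ and $|\kappa(p,0)|\ge1$, this proves (1). Consecutive numerators $m_j$ are coprime, so infinitely many are odd. Along this subsequence we take $p_j=(m_j+1)/2$ and $\tau_j=e^{s(q_j)}$.
\end{proof}

We use coordinates $X=(x,t)\in\R^2$ and $y\in\R^4$, with dual variables $\zeta=(\xi,\tau)$ and $\eta$. Put
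\begin{gather*}
\Omega_1=y_1D_{y_2}-y_2D_{y_1},\qquad\Omega_2=y_3D_{y_4}-y_4D_{y_3},\qquad K=2\Omega_1-1-\vartheta\Omega_2,\\
G=D_x^2-\Delta_y+|y|^2D_t^2,\qquad P=G^4+D_t^4\bigl(D_x^2+K^2D_t^2\bigr).
\end{gather*}
The operators $G,K,D_x,D_t$ commute and are formally self-adjoint, so $P=P^\ast$. The order of $P$ is $8$, and its characteristic set is $\Sigma=\{y=\eta=0,\ \xi=0\}$.

The Fourier transform in $X$ turns $G$ and $P$ into polynomials $G(\zeta)$ and $P(\zeta)$ with values in the differential operators on $\R^4$. For $\tau\ne0$ the space $L^2(\R^4)$ has an orthonormal basis of joint eigenfunctions of $-\Delta_y+\tau^2|y|^2$, $\Omega_1$ and $\Omega_2$. The eigenvalues are $\nu|\tau|$, $p$ and $q$, where the integer triples $(\nu,p,q)$ do not depend on $\tau$ and satisfy $\nu\ge4+2|p|+2|q|$. On such a function $P(\zeta)$ acts as multiplication by
\begin{equation}\label{eigen}
(\xi^2+\nu|\tau|)^4+\tau^4\bigl(\xi^2+\kappa(p,q)^2\tau^2\bigr).
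\end{equation}
Hence $P(\zeta)$ is an isomorphism from $\cB=\{f:y^\beta D^\gamma f\in L^2(\R^4)\text{ for }|\beta|+|\gamma|\le8\}$ onto $L^2(\R^4)$. Let $E(\zeta)$ be its inverse. For $|\tau|\ge1$ define $\Lambda(\tau)\ge1$ by
\[
\Lambda(\tau)^2=\min\Bigl\{|\tau|,\ \inf_{(\nu,p,q)}\bigl(\nu^4+\kappa(p,q)^2\tau^2\bigr)\Bigr\}.
\]
For any fixed $A$, if $\nu^2\le A\log|\tau|$ then $|\kappa(p,q)\tau|\ge c|\tau|^{1/2}$ by Lemma \ref{Dio}(1). Thus
\begin{equation}\label{log}
\Lambda(\tau)/\log|\tau|\longrightarrow\infty,\qquad|\tau|\to\infty.
\end{equation}

\begin{Lem}\label{Edv}
For $|\tau|\ge1$ and all $\gamma$ we have $\norm[L^2\to L^2]{\partial^\gamma_\zeta E(\zeta)}\le2\tau^{-4}\gamma!\,(C/\Lambda(\tau))^{|\gamma|}$.
\end{Lem}

\begin{proof}
We claim that $\norm{(\partial^\gamma P(\zeta))E(\zeta)}\le C\Lambda^{-|\gamma|}$. Let $\ell$ be the eigenvalue \eqref{eigen} and $M=\tau^4\xi^2+\kappa^2\tau^6$. Then $\ell\ge M$ and $\ell\ge\tau^4(\xi^2+\Lambda^2)$, so that
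\[
|\partial_\xi^i\partial_\tau^jM|\le C\Lambda^{-i}|\tau|^{-j}\ell.
\]
This takes care of the second summand of $P$.

The unitary dilation $y\mapsto|\tau|^{-1/2}y$ turns $G(\xi+|\tau|^{1/2}a,\tau+\tau b)$ into
\[
|\tau|\bigl((\xi'+a)^2-\Delta_y+(1+b)^2|y|^2\bigr),\qquad\xi'=|\tau|^{-1/2}\xi.
\]
The standard estimates for the harmonic oscillator give
\[
|\xi'|^i\norm{y^\beta D^{\beta'}f}\le C\norm{(\xi'^2-\Delta_y+|y|^2)^4f},\qquad i+|\beta|+|\beta'|\le8.
\]
Differentiating in $a$ and $b$ at $0$, we obtain $\norm{\partial_\xi^i\partial_\tau^j(G(\zeta)^4)f}\le C|\tau|^{-i/2-j}\norm{G(\zeta)^4f}$. Since $\norm{G(\zeta)^4E(\zeta)}\le1$ and $\Lambda\le|\tau|^{1/2}$, the claim follows.

By Taylor's formula and a Neumann series, $E$ extends holomorphically to the complex polydisc of radius $\Lambda/C$ about $\zeta$, with norm at most $2\tau^{-4}$. Now apply Cauchy's inequalities.
\end{proof}

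\subsection{Proof of Theorem \ref{Counter}}
(1) Choose $\psi_0\in\G^2\cap\D(\R^2)$ supported in $\{|\xi|<2|\tau|,\ 1<|\tau|<4\}$ such that $\psi=\sum_{j\ge0}\psi_0(2^{-j}\cdot)$ equals $1$ for $|\xi|\le|\tau|$, $|\tau|\ge2$.

We first show that the operator valued convolution kernel of $(\psi E)(D_X)$ is smooth for $X\ne0$. Fix $\gamma$ and put $E_j(\zeta)=\zeta^\gamma\psi_0(2^{-j}\zeta)E(\zeta)$. By Lemma \ref{Edv} and the Leibniz rule, for $j\ge1$ the $j$-th derivatives of $E_j$ in each coordinate direction are bounded by
\[
C2^{j|\gamma|}\bigl(Cj^22^{-j}+Cj/\Lambda(\tau)\bigr)^j\le C2^{j|\gamma|}\eps_j^j,
\]
where $\eps_j\to0$ by \eqref{log}. So the inverse Fourier transform of $E_j$ has norm at most $C2^{j(|\gamma|+2)}(2\eps_j/|X|)^j$. The sum over $j$ converges uniformly away from $X=0$, as required.

Now let $Pu\in H^s_{loc}(V)$ with $s\ge0$. By microlocal elliptic regularity $u$ is microlocally in $H^{s+8}$ outside $\Sigma$. It remains to consider a point $(X_0,0)\in V$. Let $v=\chi_1(X)\chi_2(y)u$, where the cut-offs have small supports and equal $1$ near $X_0$ and $0$. Then
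\begin{equation}\label{cone}
(1+|\zeta|+|\eta|)^{s+8}\,\hat v\ \text{ is square integrable on }\{|\xi|+|\eta|\ge|\tau|\}.
\end{equation}
Outside this cone $|\eta|\le|\zeta|$. As $v$ has compact support, it follows that $v\in H^{-m}(\R^2;\cB)$ for some $m$. We have $Pv=f+g$ with
\[
f=\chi_1\chi_2Pu+\chi_1[P,\chi_2]u,\qquad g=[P,\chi_1]\chi_2u.
\]
Since $P$ is elliptic for $y\ne0$, we have $f\in H^s(\R^6)\subseteq H^s(\R^2;L^2)$. Thus $g\in H^{-m-8}(\R^2;L^2)$. Moreover $g$ has compact support and vanishes for $X$ near $X_0$. Consider the identity
\[
v=(1-\psi(D_X))v+(\psi E)(D_X)f+(\psi E)(D_X)g.
\]
The first two terms lie in $H^{s+4}(\R^2;L^2)$, by \eqref{cone} and Lemma \ref{Edv}. The third is smooth near $X_0$ with values in $L^2$. So $\chi_3v\in H^{s+4}(\R^2;L^2)$ for a cut-off $\chi_3(X)$ equal to $1$ near $X_0$. Since \eqref{cone} holds for $\chi_3v$ as well, we conclude that $\chi_3v\in H^{s+4}(\R^6)$. The estimate \eqref{sub} follows from the closed graph theorem.

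(2) With the data of Lemma \ref{Dio}(2) let
\[
e_j(y)=C_j(y_1+iy_2)^{p_j}(y_3+iy_4)^{q_j}e^{-\tau_j|y|^2/2},
\]
normalized by $\max|e_j|=1$. The maximum is attained at a point $y^j$ with $|y^j|^2=(p_j+q_j)/\tau_j\to0$. The function $e_j$ is a joint eigenfunction with $\nu_j=4+2p_j+2q_j\le8q_j$. Hence $P$ multiplies $e^{bx+i\tau_jt}e_j(y)$ by
\[
F_j(b)=(\nu_j\tau_j-b^2)^4+\tau_j^4\bigl(\kappa(p_j,q_j)^2\tau_j^2-b^2\bigr).
\]
Discarding finitely many $j$, we may assume that $\tau_j\ge4\nu_j^3$. Then
\[
F_j(0)>0,\qquad F_j(2\nu_j^2)\le\tau_j^4(\nu_j^4+1-4\nu_j^4)<0.
\]
So $F_j$ has a zero $b_j\in(0,128q_j^2)$. Put $c_j=\exp(-q_j\sqrt{\omega(\tau_j)})$. Then $q_j^2=o(|\log c_j|)$ and $|\log c_j|=o(\omega(\tau_j))$. Therefore
\[
u=\sum_jc_je^{b_jx+i\tau_jt}e_j(y)
\]
converges locally uniformly in $\R^6$, and $Pu=0$. In particular $u$ is an $(\omega)$-vector of $P$.

Suppose that $|D_t^ku|\le CW^h_k$ for all $k$ on a ball about $0$. Averaging over the rotations of the planes $(y_1,y_2)$ and $(y_3,y_4)$ against the character $(p_j,q_j)$ isolates the $j$-th term of the series and preserves this bound. Evaluation at $(0,0,y^j)$ gives $c_j\tau_j^k\le CW^h_k$ for all $k$ and all large $j$. Take $\lambda=\tau_j^{1/2}$ and $k=\lfloor\omega(\lambda)/(h\log\lambda)\rfloor$. By Lemma \ref{Weights}(2) and (3),
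\[
c_j\le C\lambda^{-k}\le C\lambda e^{-\omega(\lambda)/h}\le Ce^{-c\omega(\tau_j)}
\]
for some $c>0$. This contradicts $|\log c_j|=o(\omega(\tau_j))$. Hence $u$ is not of class $\{\omega\}$ near $0$. \qed

\end{document}
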